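# On the motion of an elastic solid bonded to the wall of a viscous fluid container

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an elastic solid is attached to the wall of a container, its interface with the surrounding fluid ends on a contact line. We study this configuration in three dimensions for the incompressible Navier–Stokes equations coupled to undamped quasilinear elastodynamics, and show that solvability is decided by the contact angle in the fluid. If this angle is everywhere less than $\pi/4$, compatible data generate a unique local solution which is $C^{1,\alpha}$ up to the contact line. If it exceeds $\pi/4$ at one point, then for a generic smooth force no solution has bounded velocity gradient and pressure on any time interval. For isotropic solids, existence also fails at the critical angle, and below it there are arbitrarily small unforced solutions with finite lifespan.

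## 1. Introduction

We determine the contact angles for which the unsteady fluid–structure interaction problem has classical solutions when the solid is attached to the container. The fluid is viscous and incompressible, and the interface moves with the flow. The solid is hyperelastic, for instance a St. Venant–Kirchhoff material, with no damping and no higher-gradient energy. Attached solids are common in computations, the benchmark of Turek and Hron [18] being the best-known example.

Strong solutions with a moving interface were first constructed by Coutand and Shkoller, for a linear solid in [5] and a quasilinear one in [6]. For linear solids, the required regularity was later lowered in [17], [3] and [14], and global solutions near a flat equilibrium were obtained in [4]. In all of these works the interface is closed or periodic, and stays away from the wall. At large deformations, weak solutions are known when the solid is viscous and its energy contains second gradients [2].

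Less regular geometries have been treated with the interface held fixed. The linear Stokes–Lamé system was solved in Lipschitz domains in [9], and Avalos and Mu [1] recently added the convective term. The work closest to ours is that of Dong, Huang and Li [8], who prove weighted $H^2$ regularity for the linear system in a polygon whose fixed interface meets the boundary. Their estimates allow unbounded gradients at the corners, and so do not control the nonlinear terms. To our knowledge, no strong solution has been constructed for a bulk elastic solid whose moving interface meets the wall.

The difficulty is that the nonlinear problem requires bounded gradients, while the usual way of obtaining them, repeated differentiation along the interface, is unavailable at the contact line. We differentiate only in time and use two elliptic estimates, one in $H^1$ and one in $C^{1,\alpha}$. The fluid is given a traction on the interface, and the solid is given a displacement. The solid then solves a Dirichlet problem in a convex dihedron, whose solutions are always $C^{1,\alpha}$. The fluid solves a mixed problem, for which this is true below the angle $\pi/4$ and false above it.

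Three devices come from [6]: the hyperbolic scaling of both phases, the integration by parts in time of the highest-order pressure term, and the recovery of regularity in the solid from the trace of the fluid velocity. As in [8], we use the two elliptic solution operators to reduce this last step to an ordinary differential equation. Iteration on the time-differentiated equations goes back to Dafermos and Hrusa [7].

We now formulate the problem. Let $\Omega\subset\mathbb R^3$ be a bounded domain, cut by a surface $\Gamma$ into two domains $\Omega^f$ and $\Omega^s$, initially occupied by the fluid and the solid. We assume that $\partial\Omega$ and $\Gamma$ are of class $C^{1,\alpha_0}$ for some $\alpha_0\in(0,1)$, and that they meet transversally along the contact line $E=\partial\Gamma\neq\emptyset$. The *contact angle* $\theta(x)\in(0,\pi)$ is the dihedral angle of $\Omega^f$ at $x\in E$. Velocity and traction are continuous across the moving interface, and the velocity of both phases vanishes on $\partial\Omega$.

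The existence theorem is stated in Section 4. Section 5 contains the elliptic estimates at the contact line, and Section 6 the basic linear problem. Sections 7–9 prove existence and uniqueness. In Section 10 we prove generic non-existence above $\pi/4$. In Section 11 we show that, for an isotropic solid, the contact angle obeys a closed differential equation. This equation excludes the critical angle and produces finite-time breakdown from small data.

## 2. Lagrangian formulation of the problem

Let $v$ be the material velocity, $u=\int_0^tv$ the displacement, $\eta=x+u$, and $q$ the material pressure. With $\nu>0$ the viscosity, set
$$a=\operatorname{cof}\nabla\eta,\qquad \mathbb BM=\nu(Ma^T+aM^T)a,\qquad \mathbb A=D^2W(x,\nabla\eta),$$
where $W(x,M)$ is the stored energy of the solid. We seek $v(t)\in H^1_0(\Omega;\mathbb R^3)$ and $q$ such that, for all $\phi\in H^1_0(\Omega;\mathbb R^3)$,
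$$
\begin{aligned}
&\int_\Omega\rho v_t\cdot\phi+\int_{\Omega^f}(\mathbb B\nabla v-qa):\nabla\phi+\int_{\Omega^s}(DW(x,\nabla\eta)+\Theta):\nabla\phi=\int_\Omega f\cdot\phi,\\
&a:\nabla v=0\ \text{ in }\Omega^f,\qquad v(0)=v_0 .
\end{aligned}\tag{2.1}
$$
The constraint says that $\det\nabla\eta=1$ in the fluid, and the continuity of traction is contained in the first equation. The density $\rho(x)$ is bounded above and below by positive constants. The loads are a body force $f$ and an applied stress $\Theta$ in the solid, both given in material coordinates, with
$$f\in C^\infty([0,1];L^6(\Omega)),\qquad \Theta\in C^\infty([0,1];C^{\alpha_0}(\overline{\Omega^s})).$$

We assume that $M\mapsto W(\cdot,M)$ is smooth from a neighborhood of $I$ into $C^{\alpha_0}(\overline{\Omega^s})$. Let $\mathbb A_0$ and $\mathbb B_0$ be the values of $\mathbb A$ and $\mathbb B$ at $\nabla\eta=I$. Let $V^f$ and $V^s$ be the spaces of $H^1$ vector fields on $\Omega^f$ and $\Omega^s$ which vanish on the wall. Throughout the paper we assume that, for some constants $c_*>0$ and $\gamma\ge0$,
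$$\int_{\Omega^s}\mathbb A_0\nabla w:\nabla w\ \ge\ c_*\|w\|^2_{H^1(\Omega^s)}-\gamma\|w\|^2_{L^2(\Omega^s)}\qquad(w\in V^s).\tag{2.2}$$
In particular, $\mathbb A_0$ is strongly elliptic.

## 3. Notation and conventions

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, $\|\cdot\|_1$ for the $H^1$ norm, and $|\cdot|_\alpha$, $|\cdot|_{1+\alpha}$ for Hölder norms. A subscript $f$ or $s$ indicates the phase. We always take $T\le1$. A smooth function of time is *flat* if it vanishes to infinite order at $t=0$. Set
$$X^\alpha=H^1_0(\Omega)\cap C^{1,\alpha}(\overline{\Omega^f})\cap C^{1,\alpha}(\overline{\Omega^s}),\qquad Z^\alpha_T=C^\infty\big([0,T];X^\alpha\times C^\alpha(\overline{\Omega^f})\big).$$
A solution is *regular* if it belongs to $Z_T^\alpha$ for some $\alpha>0$.

**Charts.** Let $x_0\in E$ and $\theta=\theta(x_0)$. After a rigid motion, there is a $C^{1,\alpha_0}$ chart with differential $I$ at $x_0$ in which, in cylindrical coordinates $(r,\varphi,x_3)$, the fluid is $\{0<\varphi<\theta\}$ and the solid is $\{\theta<\varphi<\pi\}$. Poincaré's inequality on the arcs $r=\text{const}$ gives Hardy's inequality $\|r^{-\beta-1}w\|\le C\|r^{-\beta}\nabla w\|$ for functions vanishing on a face.

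**Reflection.** In such a chart, the map $\varsigma(x)=(2x_2\cot\theta-x_1,x_2,x_3)$ fixes $\Gamma$ and exchanges the two phases. Patching reflections along $\Gamma$ gives an operator $\mathcal R:V^f\to V^s$ which preserves traces on $\Gamma$ and is bounded in $H^1$ and in $C^{1,\alpha}$. By a change of variables,
$$(P,\nabla\mathcal R\phi)_s+(F,\mathcal R\phi)_s=(\tilde P,\nabla\phi)_f+(\tilde F,\phi)_f,\tag{3.1}$$
where $(P,F)\mapsto(\tilde P,\tilde F)$ is bounded on $L^2\times L^2$ and on $C^\alpha\times L^6$.

**Pressure.** Extend $p\in L^2(\Omega^f)$ by a constant so that its mean over $\Omega$ is zero, and apply Bogovskii's operator. This gives a bounded map $\mathcal B:L^2(\Omega^f)\to H^1_0(\Omega)$ with $\operatorname{div}\mathcal Bp=p$ in $\Omega^f$.

All coefficients in Sections 5 and 6 are assumed to satisfy
$$\|\mathbb A-\mathbb A_0\|_{L^\infty}+\|\mathbb B-\mathbb B_0\|_{L^\infty}+\|a-I\|_{L^\infty}\le\varepsilon_0,\tag{3.2}$$
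with $\mathbb A$ symmetric. For small $\varepsilon_0$, the tensor $\mathbb B$ is coercive on $V^f$ by Korn's inequality, $\mathbb A$ satisfies (2.2) with $c_*/2$, and $(pa,\nabla\mathcal Bp)_f\ge\frac12\|p\|^2$.

## 4. A first theorem

The data $(v_0,f,\Theta)$ are *$\alpha$-compatible* if some $(v^*,q^*)\in Z_1^\alpha$ with $v^*(0)=v_0$ satisfies (2.1) to infinite order at $t=0$. These are the usual compatibility conditions of all orders, and they are necessary for a solution in $Z^\alpha_T$.

**Theorem 4.1.** *Assume that $\theta<\pi/4$ on $E$. There is $\alpha_1\in(0,\alpha_0]$ such that, for $0<\alpha\le\alpha_1$ and any $\alpha$-compatible data, (2.1) has a solution $(v,q)\in Z^\alpha_T$ for some $T>0$. It is the only regular solution on $[0,T]$.*

*If $DW(x,I)=0$, $v_0=0$ and the loads are flat, then the data are compatible. In this case $T$ depends on the loads only through a bound on their time derivatives of order at most six, and bounded sets of loads give bounded sets of solutions.*

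**Remark 1.** No smallness is required. Since $W$ may depend on $x$ and $DW(x,I)$ need not vanish, prestrained initial states satisfying (2.2) are covered by taking the initial configuration as reference. By Korn's inequality, (2.2) holds for a stress-free St. Venant–Kirchhoff material with positive Lamé constants. A typical admissible solid is a nearly complete ball, glued to a flat wall along a small disc.

## 5. Preliminary results

We consider the two stationary problems
$$w\in V^f,\qquad(\mathbb B\nabla w-pa+G,\nabla\phi)_f=(F,\phi)_f\quad(\phi\in V^f),\qquad a:\nabla w=g,\tag{5.1}$$
$$w\in H^1_0(\Omega^s),\qquad(\mathbb A\nabla w+G,\nabla\phi)_s+\gamma(w,\phi)_s=(F,\phi)_s\quad(\phi\in H^1_0(\Omega^s)).\tag{5.2}$$
Both are uniquely solvable for data in $L^2$. We write $U=(\nabla w,p)$ in the fluid. In the solid, $U=\nabla w$ and $g$ is absent.

The *model problems* at $x_0\in E$ are (5.1) and (5.2) on the corresponding dihedron $\mathcal K=K\times\mathbb R$, with coefficients $\mathbb B_0$, $I$, $\mathbb A_0(x_0)$ and with $\gamma=0$. They satisfy the scale-invariant energy estimate $\|U\|\le C(\|(G,g)\|+\|rF\|)$. The same estimate holds on $\mathcal K\cap B_R$, for a ball centered on the edge. On the sphere we impose the natural condition in the fluid and the Dirichlet condition in the solid.

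An *exponent* is a number $\lambda\in\mathbb C$ for which the homogeneous model problem has a nonzero solution $w=r^\lambda w_0(\varphi)$, with $p=r^{\lambda-1}p_0(\varphi)$ in the fluid.

We use Kondrat'ev's theorem [12] in its variational form; see also [15]. Each vertical strip contains finitely many exponents. Moreover, a compactly supported finite-energy solution of the $x_3$-independent problem on the sector $K$ satisfies
$$\|r^{-\beta}U\|\le C\big(\|r^{-\beta}(G,g)\|+\|r^{1-\beta}F\|\big)\tag{5.3}$$
in each of the following cases:

* the left side is finite, and no exponent has real part $\beta$;
* $\beta>0$, and no exponent lies in $0\le\operatorname{Re}\lambda\le\beta$.

The next lemma is classical (see [13] for the solid), but we include the short proof.

**Lemma 5.1.** *The solid has no exponent with $0\le\operatorname{Re}\lambda\le1$. The same is true of the fluid if $\theta<\pi/4$. If $\theta>\pi/4$, the fluid has a pair of real exponents $\pm\lambda_0$ with $0<\lambda_0<1$.*

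*Proof.* The fluid exponents are the roots of
$$\cos\lambda\theta\,\big(\cos^2\lambda\theta-\lambda^2\sin^2\theta\big)=0.$$
The first factor comes from the component along the edge. The second is Williams' equation for a clamped–free corner [19] at Poisson ratio $1/2$; see also [16]. If $\theta<\pi/4$ and $\lambda=b+id$ with $|b|\le1$, then
$$|\cos\lambda\theta|^2=\cos^2b\theta+\sinh^2d\theta>(1+d^2)\sin^2\theta\ge|\lambda|^2\sin^2\theta,$$
so $\lambda$ is not a root. If $\theta>\pi/4$, then $\cos\lambda\theta-\lambda\sin\theta$ changes sign on $(0,1)$.

The solid sector has opening less than $\pi$, so a linear map sends it to the first quadrant. The system becomes $A_{11}w_{,11}+2A_{12}w_{,12}+A_{22}w_{,22}=0$, with real symmetric matrices, and it is still strongly elliptic. Differentiating Euler's relation $x_1w_{,1}+x_2w_{,2}=\lambda w$ gives
$$(x_2^2A_{11}-2x_1x_2A_{12}+x_1^2A_{22})w_{,12}=(\lambda-1)(x_2A_{11}w_{,1}+x_1A_{22}w_{,2}).$$
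If $\lambda=1$, then $w_{,12}=0$, and the boundary conditions give $w=0$.

If $\operatorname{Re}\lambda=1$ and $\lambda\ne1$, multiply by $\bar w_{,12}$ and take imaginary parts. With $P=A_{11}w_{,1}\cdot\bar w_{,1}$ and $Q=A_{22}w_{,2}\cdot\bar w_{,2}$, we obtain $x_2P_{,2}+x_1Q_{,1}=0$. Since $P$ and $Q$ are homogeneous of degree zero, $P-Q$ is constant. Both are nonnegative, $P$ vanishes on one side of the quadrant, and $Q$ vanishes on the other. Hence the constant is zero. Thus $w$ has zero Cauchy data on a side, and $w=0$.

Gårding's inequality, applied to $w$ with a logarithmic cut-off, excludes $\operatorname{Re}\lambda=0$ and bounds $\operatorname{Im}\lambda$ in the strip. Now deform the system linearly to the Laplacian, whose exponents in the quadrant are $\pm2,\pm4,\dots$. The exponents are the zeros of an entire function depending continuously on the coefficients, and none crosses the boundary of the strip. Hence the strip contains none. ∎

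**Lemma 5.2.** *Consider either model problem, and let $0<\beta<1$.*

*(a) If no exponent lies in $0\le\operatorname{Re}\lambda\le1+\beta$, then every finite-energy solution of the homogeneous problem in $\mathcal K\cap B_R$ satisfies*
$$\|U\|_{L^2(\mathcal K\cap B_\varrho)}\le C(\varrho/R)^{3/2+\beta}\|U\|_{L^2(\mathcal K\cap B_R)}\qquad(\varrho\le R).$$

*(b) If no exponent has real part $\beta$, then (5.3) holds on $\mathcal K$ for every compactly supported solution for which the left side is finite.*

*Proof.* (a) Let $R=1$ and $\|U\|=1$. Difference quotients in $x_3$ bound every $\partial_3^kU$ in $L^2$ on smaller balls. Hence they also bound it on each cross-section, uniformly in $x_3$.

After a cut-off, $(w,p)$ solves on each cross-section a planar problem whose data near the vertex satisfy $|G|+|g|\le C|\partial_3w|$ and $|F|\le C|\partial_3U|$. Hardy's inequality and (5.3) with weight $r^{-1}$ bound $r^{-1}U$ near the vertex. The same argument bounds $r^{-1}\partial_3U$, and hence $r^{-2}\partial_3w$. A second application of (5.3) then bounds $r^{-1-\beta}U$ on each cross-section. Integration over $|x_3|<\varrho$ gives (a).

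(b) We follow the standard treatment of edges [15] and take the Fourier transform in $x_3$. By scaling, it suffices to consider the frequencies $\pm1$, where $U$ also controls $w$. By Plancherel's theorem and scaling, the energy estimate holds on $K$ at these frequencies.

Apply it to $\omega(w,p)$, where $\omega=(1+\kappa^2r^2)^{-\beta/2}$. Since $|\nabla\omega|\le\kappa\omega$, the commutators are absorbed for small $\kappa$. Thus $\|\omega U\|$ is bounded by the right side of (5.3), which proves the estimate for $r\ge1$.

For $r\le1$, apply the planar estimate to a cut-off of $(w,p)$, moving the terms containing $\partial_3$ into the data. By Hardy's inequality, these terms and the cut-off errors are controlled by the data and by $\|U\|_{L^2(r<2)}$, which we have just bounded. ∎

**Lemma 5.3.** *Let $\theta<\pi/4$ on $E$. There are $\alpha_1,\varepsilon_0>0$ such that, for $\alpha\le\alpha_1$ and $C^\alpha$ coefficients satisfying (3.2), the solutions of (5.1) and (5.2) obey*
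$$|U|_\alpha\le C\Lambda,\qquad\Lambda=\|F\|_{L^6}+|(G,g)|_\alpha .$$
*The constant depends on the coefficients only through their $C^\alpha$ norms.*

*Proof.* The term $\gamma w$ is bounded in $L^6$ by the energy estimate, so we include it in $F$. Fix $x_0\in E$. By Lemma 5.1, Lemma 5.2(a) applies to both model problems for some $\beta$. Let $\alpha\le\min(\alpha_0,\beta/2)$. In a small chart the problems keep their form, and their coefficients are within any prescribed $\varepsilon$ of the model ones if $\varepsilon_0$ is small.

*Step 1.* Let $y$ be a point of the edge. In the fluid, choose $b\in\mathbb R^3$ and $p_y\in\mathbb R$ so that the pair $(bx_2,p_y)$ satisfies the constraint and the traction condition, with coefficients and data frozen at $y$. This $4\times4$ system is invertible for small $\varepsilon$, because $1$ is not an exponent. Let $U_y=(b\otimes e_2,p_y)$, so that $|U_y|\le C\Lambda$. In the solid, let $U_y=0$.

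Subtract this affine solution. The frozen stress contributes nothing to the weak formulation, so the remainder solves the same problem with $|G|+|g|\le C\Lambda|x-y|^\alpha$.

*Step 2.* Put $\Phi(\varrho)=\|U-U_y\|_{L^2(\mathcal K\cap B_\varrho(y))}$. On $\mathcal K\cap B_R(y)$, solve the model problem whose data are the above data together with the coefficient errors. Its solution has energy norm at most $C\varepsilon\Phi(R)+C\Lambda R^{3/2+\alpha}$; here we use $R\|F\|_{L^2(B_R)}\le CR^2\|F\|_{L^6}$. The difference between it and the remainder solves the homogeneous problem. Therefore
$$\Phi(\varrho)\le C\big((\varrho/R)^{3/2+\beta}+\varepsilon\big)\Phi(R)+C\Lambda R^{3/2+\alpha}.$$
For small $\varepsilon$, Campanato's iteration [10, Chapter III] gives $\Phi(\varrho)\le C\Lambda\varrho^{3/2+\alpha}$.

*Step 3.* Let $x$ be at distance $d$ from the edge, with nearest point $y$. A ball about $x$ of radius a small multiple of $d$ meets at most one face. The classical interior and boundary Schauder estimates, for elliptic systems [10] and for Stokes systems with Dirichlet or traction conditions [11], apply to the remainder on this ball. With Step 2, they bound $d^{-\alpha}|U-U_y|$ and the $C^\alpha$ seminorm of $U$ by $C\Lambda$ on a smaller ball.

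Step 2 also gives $|U_y-U_{y'}|\le C\Lambda|y-y'|^\alpha$. Hence $|U|_\alpha\le C\Lambda$ near $x_0$. Finitely many charts cover $E$, and the classical estimates apply elsewhere. ∎

## 6. The basic linear problem

Given time-dependent coefficients satisfying (3.2), we consider the following problem for $\xi(t)\in H^1_0(\Omega)$ and $\Pi(t)\in L^2(\Omega^f)$:
$$
\begin{aligned}
&(\rho\xi_{tt},\phi)+(\mathbb B\nabla\xi_t-\Pi_ta+G,\nabla\phi)_f+(\mathbb A\nabla\xi+H,\nabla\phi)_s=(F,\phi),\\
&a:\nabla\xi_t=g\ \text{ in }\Omega^f .
\end{aligned}\tag{6.1}
$$
The time derivative of (2.1) has this form, with $(\xi,\Pi)=(v,q)$. We set
$$\mathcal E[\xi,\Pi](t)=\sup_{[0,t]}\big(\|\xi_t\|^2+\|\xi\|_1^2+\|\Pi\|^2\big)+\int_0^t\|\xi_t\|_{1,f}^2,$$
$$\mathcal H[\xi,\Pi](t)=\sup_{[0,t]}\big(|\xi|^2_{1+\alpha,s}+|\xi_t|^2_{1+\alpha,f}+|\Pi_t|^2_{\alpha}\big).$$

The first lemma holds for every contact angle.

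**Lemma 6.1.** *Let $\xi\in H^2(0,T;L^2)\cap H^1(0,T;H^1_0)$ and $\Pi\in H^1(0,T;L^2)$ solve (6.1). Assume that $\xi,\xi_t,\Pi,g,H$ vanish at $t=0$. Then, for every $\kappa>0$,*
$$\mathcal E(t)\le\kappa\int_0^t\|g_t\|^2+C_\kappa\int_0^t(\mathcal E+\mathcal D),\qquad\mathcal D=\|F\|^2+\|G\|^2+\|g\|^2+\|H_t\|^2,$$
*where $C_\kappa$ depends on the coefficients only through $\|\mathbb A_t\|_{L^\infty}$ and $\|a_t\|_{L^\infty}$.*

*Proof.* Take $\phi=\xi_t$. The pressure contributes $(\Pi_t,g)_f$. We integrate this term and $(H,\nabla\xi_t)_s$ by parts in time. The symmetry of $\mathbb A$ and the coercivity of $\mathbb A$ and $\mathbb B$ give
$$\|\xi_t\|^2+\|\xi\|_1^2+\int_0^t\|\xi_t\|^2_{1,f}\le C\|\Pi\|\,\|g\|+C\int_0^t\|\Pi\|\,\|g_t\|+C\int_0^t(\mathcal E+\mathcal D).$$

Next, integrate (6.1) in time with $\phi$ fixed, using $\Pi_ta=(\Pi a)_t-\Pi a_t$. Choosing $\phi=\mathcal B\Pi(t)$, we find
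$$\|\Pi\|^2\le C\|\xi_t\|^2+C\int_0^t\|\xi_t\|_{1,f}^2+C\int_0^t(\mathcal E+\mathcal D).$$
Since $\|g(t)\|^2\le2\int_0^t\|g\|\,\|g_t\|$, the lemma follows from Young's inequality. ∎

Note that $(\partial_t^j\xi,\partial_t^j\Pi)$ solves (6.1) with the data
$$
\begin{aligned}
F_j&=\partial_t^jF,& G_j&=\partial_t^jG+[\partial_t^j,\mathbb B]\nabla\xi_t-[\partial_t^j,a]\Pi_t,\\
g_j&=\partial_t^jg-[\partial_t^j,a]:\nabla\xi_t,\quad& H_j&=\partial_t^jH+[\partial_t^j,\mathbb A]\nabla\xi .
\end{aligned}\tag{6.2}
$$

**Lemma 6.2.** *Let $\theta<\pi/4$ on $E$ and $\alpha\le\alpha_1$. Let the coefficients be smooth in time with values in $C^\alpha$. Let $F$ be flat with values in $L^6$, and $G,g,H$ flat with values in $C^\alpha$. Then (6.1) has a unique flat solution $(\xi,\Pi)\in Z_T^\alpha$, and*
$$\mathcal H(t)\le C\sup_{[0,t]}\big(\|\xi_{tt}\|_1^2+\|F\|_{L^6}^2+|(G,g,H)|_\alpha^2\big),\tag{6.3}$$
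*where $C$ depends on the coefficients only through their $L^\infty(0,T;C^\alpha)$ norms.*

*Proof.* *Step 1.* Choose increasing finite-dimensional spaces $Q_n\subset L^2(\Omega^f)$ and $V_n\subset H^1_0(\Omega)$, with dense unions, such that $\mathcal BQ_n\subset V_n$. Pose (6.1) in $V_n\times Q_n$, testing the constraint against $Q_n$. The discrete constraint is surjective. Differentiating it once therefore determines $\Pi_t$ and reduces the problem to a linear system of ordinary differential equations. The solution with zero initial data is smooth and flat.

The proof of Lemma 6.1 applies to this solution and to its time derivatives, since both test functions used there belong to $V_n$. Write $\mathcal E_j=\sum_{i\le j}\mathcal E[\partial_t^i\xi,\partial_t^i\Pi]$. The commutators in $G_j$, $g_j$ and $\partial_tH_j$ are bounded by $C\mathcal E_j^{1/2}$. Those in $\partial_tg_j$ are bounded by $C(\mathcal E_j^{1/2}+\|\partial_t^{j+1}\xi\|_{1,f})$.

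Taking $\kappa$ small and using Gronwall's inequality, we bound each $\mathcal E_j$ independently of $n$. A weak limit is a flat solution in $C^\infty([0,T];H^1_0\times L^2)$. It is unique by Lemma 6.1.

*Step 2.* Let $y=\xi|_{\Omega^f}$ and $z=\xi|_{\Omega^s}-\mathcal Ry$. By Step 1, the functions $F-\rho\xi_{tt}$ and $\gamma z$ belong to $C^\infty([0,T];L^6)$, and we now regard them as given.

The function $z$ solves (5.2) with stress datum $\mathbb A\nabla\mathcal Ry+H$ and force $F-\rho\xi_{tt}+\gamma z$. Hence $\xi|_{\Omega^s}$ is an affine function of $y$. Next, test (6.1) with $\phi\in V^f$ extended by $\mathcal R\phi$. By (3.1), the pair $(y_t,\Pi_t)$ solves (5.1) with data that are affine in $y$. Thus
$$y_t=\mathcal M(t)y+b(t),\qquad y(0)=0 .$$

The operator $\mathcal M(t)$ is bounded on $V^f$ and, by Lemma 5.3, on $V^f\cap C^{1,\alpha}(\overline{\Omega^f})$. It is smooth in $t$ in both operator norms, and $b$ is smooth with values in the smaller space. The equation therefore has a smooth solution in the smaller space, and this solution equals $y$ by uniqueness in $V^f$. Gronwall's inequality and Lemma 5.3 give the stated regularity and (6.3). ∎

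## 7. Estimates for the iterates on a fixed time interval

Let $(\bar v,\bar q)\in Z_T^\alpha$ differ from $(v^*,q^*)$ by a flat function, and mark the coefficients computed from $\bar v$ with a bar. We define the next iterate $(v,q)$ by
$$
\begin{aligned}
&(\rho v_{tt},\phi)+(\bar{\mathbb B}\nabla v_t-q_t\bar a+\bar{\mathbb B}_t\nabla\bar v-\bar q\bar a_t,\nabla\phi)_f+(\bar{\mathbb A}\nabla v+\Theta_t,\nabla\phi)_s=(f_t,\phi),\\
&\bar a:\nabla v_t=-\bar a_t:\nabla\bar v .
\end{aligned}\tag{7.1}
$$

The pair $(w,p)=(v-v^*,q-q^*)$ must solve (6.1), with data whose Taylor series at $t=0$ do not depend on $(\bar v,\bar q)$. By compatibility, $g$ is flat. Moreover, the Taylor coefficients of $(F,G,H)$ lie in the closed subspace of $L^6\times C^\alpha\times C^\alpha$ consisting of the triples that contribute nothing to (6.1). By Borel's lemma, we may subtract a fixed smooth curve in this subspace and make $(F,G,H)$ flat. Lemma 6.2 then gives a flat $(w,p)$, provided (3.2) holds.

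For $m\ge5$, set
$$Y_m=\sum_{j\le m-1}\mathcal E[\partial_t^jw,\partial_t^jp]+\sum_{j\le m-3}\mathcal H[\partial_t^jw,\partial_t^jp],$$
and define $\bar Y_m$ in the same way from $(\bar v,\bar q)$. We say that $\nabla\partial_t^iw$ and $\partial_t^ip$ have *order* $i$. Then $Y_m$ controls:

* the quantities of order at most $m-1$ in $L^\infty(L^2)$;
* $\nabla\partial_t^mw$ in $L^2(L^2(\Omega^f))$;
* the quantities of order at most $m-3$ in the solid, and at most $m-2$ in the fluid, in $L^\infty(C^\alpha)$.

If $\bar Y_5(T)\le1$ and $T$ is small, then (3.2) holds and the constants of Section 6 are uniform.

**Lemma 7.1.** *If $\bar Y_5(T)\le1$, then for $m\ge5$ and $t\le T$,*
$$Y_m(t)\le\tfrac14\bar Y_m(t)+C_m\int_0^t(1+Y_m+\bar Y_m).\tag{7.2}$$
*Here $C_5$ depends only on the data. For $m\ge6$, $C_m$ depends also on a bound for $Y_{m-1}(T)+\bar Y_{m-1}(T)$.*

*Proof.* *Step 1.* Let $j\le m-1$. Apart from given functions, the data (6.2) are sums of products. Each product consists of a smooth function of $\nabla\bar\eta$ and of factors coming from $(\bar v,\bar q)$, $(v^*,q^*)$ and $(w,p)$. At most one factor comes from $(w,p)$. The starred factors are bounded in $C^\alpha$ at every order, so we disregard them.

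By the Leibniz rule, the highest order of a factor is at most $m-1$ in $G_j$, $g_j$ and $\partial_tH_j$, and at most $m$ in $\partial_tg_j$. Every other factor has order at most $(m-1)/2$ in the solid and $m/2$ in the fluid. These other factors are thus controlled in $C^\alpha$ by $Y_5+\bar Y_5$ if $m=5$, and by $Y_{m-1}+\bar Y_{m-1}$ if $m\ge6$.

Placing the highest factor in $L^2$, we obtain
$$\mathcal D\le C(1+Y_m+\bar Y_m),\qquad\int_0^t\|\partial_tg_j\|^2\le C(Y_m+\bar Y_m)(t)+C\int_0^t(1+Y_m+\bar Y_m).$$
For $m=5$, these bounds are linear in $Y_5$ because only one factor comes from $(w,p)$. Lemma 6.1 now bounds the first sum in $Y_m$ by
$$C\kappa(Y_m+\bar Y_m)(t)+C_\kappa\int_0^t(1+Y_m+\bar Y_m).$$

*Step 2.* Apply (6.3) to $(\partial_t^jw,\partial_t^jp)$ with $j\le m-3$. The term $\|\partial_t^{j+2}w\|_1^2$ was estimated in Step 1.

The data are flat, so the square of their supremum is bounded by the time integral of the square of their derivative. The factors in $\partial_tH_j$ have order at most $m-3$. Those in $\partial_tG_j$ and $\partial_tg_j$ have order at most $m-2$. Since $C^\alpha$ is an algebra, the argument of Step 1 bounds these contributions by $C\int_0^t(1+Y_m+\bar Y_m)$. Choosing $\kappa$ small gives (7.2). ∎

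Start the iteration from $(v^0,q^0)=(v^*,q^*)$. By (7.2) and Gronwall's inequality, there is $T>0$ for which the bound $Y_5(T)\le1$ passes from each iterate to the next. We fix this $T$.

Suppose that $Y_{m-1}(T)$ is bounded along the sequence. Let $y_k$ be the supremum over $[0,T]$ of $e^{-Lt}Y_m(t)$ for the $k$-th iterate. Then (7.2) gives
$$y_{k+1}\le\tfrac14y_k+C_m+C_mL^{-1}(y_k+y_{k+1}),$$
so $y_k$ is bounded if $L$ is large. By induction on $m$, the iterates are bounded in $Z^\alpha_T$.

## 8. Existence for (2.1)

Let $(\xi,\Pi)=(v^{k+1}-v^k,q^{k+1}-q^k)$, and let $(\bar\xi,\bar\Pi)$ be the preceding difference, with energy $\bar{\mathcal E}$. Subtracting two copies of (7.1) gives (6.1) with the coefficients of $v^k$ and with $F=0$.

Each term in the data is a uniformly bounded function multiplied by $\nabla\bar\xi$, $\int_0^t\nabla\bar\xi$ or $\bar\Pi$. The pressure $\bar\Pi$ occurs only in $G$, and $H$ contains only $\int_0^t\nabla\bar\xi$. Hence
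$$\|G\|+\|g\|+\|H_t\|\le C\bar{\mathcal E}^{1/2},\qquad\|g_t\|\le C\big(\bar{\mathcal E}^{1/2}+\|\bar\xi_t\|_{1,f}\big).$$
Lemma 6.1 gives
$$\mathcal E(t)\le\tfrac14\bar{\mathcal E}(t)+C\int_0^t(\mathcal E+\bar{\mathcal E}).\tag{8.1}$$

This is a contraction estimate for $\sup_te^{-Lt}\mathcal E(t)$ when $L$ is large. The iterates therefore converge, and their limit belongs to $Z_T^\alpha$ by the bounds of Section 7. The limit satisfies the time derivative of (2.1). By compatibility it satisfies (2.1) at $t=0$, and hence for all $t\le T$.

In the second case of Theorem 4.1 we take $(v^*,q^*)=0$. Then $C_5$ involves only six time derivatives of the loads, and each $C_m$ involves finitely many. This proves the last assertions of the theorem.

## 9. Uniqueness for (2.1)

Let $(\xi,\Pi)$ be the difference between the solution just constructed and another regular solution on $[0,T]$. At $t=0$ we have $\xi=0$, $\operatorname{div}\xi_t=0$ in $\Omega^f$, and $(\rho\xi_t,\phi)=(\Pi,\operatorname{div}\phi)_f$. Taking $\phi=\xi_t(0)$ and then $\phi=\mathcal B\Pi(0)$ shows that $\xi_t(0)=0$ and $\Pi(0)=0$.

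The argument of Section 8, with the coefficients of the constructed solution, now gives (8.1) with $\bar{\mathcal E}=\mathcal E$. Hence $\mathcal E=0$, and Theorem 4.1 is proved. ∎

## 10. Optimality of the angle condition

We call $(v,q)$ a *Lipschitz solution* of (2.1) on $[0,T]$ if
$$v\in H^2(0,T;L^2)\cap H^1(0,T;H^1_0),\qquad q\in H^1(0,T;L^2),$$
and $\nabla v$ and $q$ are bounded. Every regular solution is a Lipschitz solution. Let $\mathcal F$ be the Fréchet space of flat forces $f\in C^\infty([0,1]\times\overline\Omega)$.

**Theorem 10.1.** *Let $DW(x,I)=0$, $v_0=0$ and $\Theta=0$. Assume that $\theta(x_0)>\pi/4$ for some $x_0\in E$. Then the set of $f\in\mathcal F$ for which (2.1) has a Lipschitz solution on some interval $[0,T]$, $T>0$, is meagre in $\mathcal F$.*

All these data are compatible. The theorem covers, in particular, a solid which meets the wall at a right angle.

*Proof.* Let $\mathcal F_n$ be the set of forces having a Lipschitz solution on $[0,1/n]$ with $|\nabla v|\le n$. It suffices to show that each $\mathcal F_n$ is nowhere dense. Suppose instead that it is dense in a nonempty open set. This open set contains a force $f_0$ which vanishes for small $t$, since such forces are dense in $\mathcal F$.

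*Step 1. Choice of the force.* We work in a chart at $x_0$. By Lemma 5.1, the homogeneous fluid model problem has a real, $x_3$-independent solution $(\psi,\varpi)$ with $\psi$ homogeneous of degree $-\lambda_0$. Fix $\beta\in(\lambda_0,1)$ which is not the real part of a fluid exponent.

We choose three small numbers, in the order $\tau,R,\delta$. First, $\tau\le1/n$ is so small that $f_0=0$ on $[0,\tau]$ and (3.2) holds there. Next, $R$ is so small that $\mathbb A_0$ and the differential of the chart oscillate by less than $\tau$ on $B_{2R}$. Below, $C$ may depend on $n$ but not on $\tau,R,\delta$, while $C'$ may also depend on $\tau$ and $R$.

Let $h$ be the force which, in the chart and with the Jacobian included, equals $\delta^{\lambda_0-1}\psi$ on the part of the fluid where $\delta<r<2\delta$ and $|x_3|<R/2$, and vanishes elsewhere. Then
$$\|rh\|\le CR^{1/2}\delta,\qquad\|r^{1-\beta}h\|\le CR^{1/2}\delta^{1-\beta},\qquad(h,\psi)=c_1R\,\delta^{1-\lambda_0},\tag{10.1}$$
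with a fixed $c_1>0$.

Let $\chi(t)$ be flat, with $0\le\chi'\le1$ and $\chi(\tau)\ge\tau/2$. Approximate $h$ in $L^2$ by a smooth function, add a small multiple of it times $\chi$ to $f_0$, and use the density of $\mathcal F_n$. This yields $\epsilon>0$ and $f\in\mathcal F_n$ such that
$$\|f-\epsilon\chi h\|_{C^1([0,\tau];L^2)}\le\epsilon\delta^2 .$$
Let $(v,q)$ be a corresponding solution.

*Step 2. The energy estimate.* At $t=0$ we have $(\rho v_t(0),\phi)=(q(0),\operatorname{div}\phi)_f$. Take $\phi=v(t)/t$ and let $t\to0$. Since $\operatorname{div}v=(I-a):\nabla v$ and $|I-a|\le Ct$, the right side tends to zero. Thus $v_t(0)=0$, and then $q(0)=0$.

We may therefore apply Lemma 6.1 to the time derivative of (2.1). Here $g=-a_t:\nabla v$, so $\|g_t\|\le C(\|v_t\|_{1,f}+\|v\|_{1,f})$. By Hardy's inequality, $|(h,\phi)|\le CR^{1/2}\delta\|\nabla\phi\|_f$, so the force $\epsilon\chi'h$ can be included in $G$. For small $\delta$, we obtain
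$$\sup_{[0,\tau]}\big(\|v_t\|+\|v\|_1+\|q\|\big)\le C\epsilon\,\tau^{1/2}R^{1/2}\delta .\tag{10.2}$$

*Step 3. The weighted estimate.* Let $\zeta=\zeta\circ\varsigma$ be a cut-off supported in $B_{2R}$ and equal to $1$ on the support of $h$. Test (2.1) with $\zeta\phi$ in the fluid and with its reflection in the solid. We find that $(\zeta v,\zeta q)$ solves the fluid model problem with data $(\epsilon\chi h+F,\ G_1+G_2,\ g_1+g_2)$, where
$$|(G_1,g_1)|\le C\tau\zeta|(\nabla v,q)|+C\zeta|\nabla u|\circ\varsigma,\qquad|(G_2,g_2)|\le C'|v|,\qquad\|F\|\le C'\epsilon\delta .$$
The terms $G_1,g_1$ contain the coefficient errors and the stress of the solid. The term $F$ contains the inertia, the error in the force, and the stresses multiplied by $\nabla\zeta$; it is bounded by means of (10.2).

In the same way, $\zeta(u-u\circ\varsigma)$ solves the solid model problem, with $\|F\|\le C'\epsilon\delta$ and
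$$|G|\le C\tau\zeta|\nabla u|+C\zeta|\nabla u|\circ\varsigma+C'(|u|+|u|\circ\varsigma).$$

Set
$$A=\sup_{[0,\tau]}\|r^{-\beta}\zeta(\nabla v,q)\|_f,\qquad B=\sup_{[0,\tau]}\|r^{-\beta}\zeta\nabla u\|_s .$$
These numbers are finite because $\nabla v$ and $q$ are bounded and $\beta<1$. We may thus apply Lemma 5.2(b) in both phases. Using $u=\int_0^tv$, Hardy's inequality, (10.1) and (10.2), we get
$$A\le C\big(\tau A+B+\epsilon\tau R^{1/2}\delta^{1-\beta}\big)+C'\epsilon\delta,\qquad B\le C\tau(A+B)+C'\epsilon\delta .$$
For $\tau$ small and then $\delta$ small, it follows that $\tau A+B\le C\epsilon\tau^2R^{1/2}\delta^{1-\beta}$. Together with (10.2), this gives
$$\|r^{-\beta}(G_1,g_1)\|\le C\epsilon\tau^2R^{1/2}\delta^{1-\beta},\qquad\|(G_1,g_1)\|\le C\epsilon\tau^{3/2}R^{1/2}\delta .\tag{10.3}$$

*Step 4. The contradiction.* At time $\tau$, test the fluid problem of Step 3 with $\psi$, and the equation for $(\psi,\varpi)$ with $\zeta v$. To justify this, cut off the region $r<\varrho$. Since $\nabla v$ and $q$ are bounded and $|v|\le Cr$, the errors are $O(\varrho^{1-\lambda_0})$ and vanish as $\varrho\to0$. The symmetry of $\mathbb B_0$ gives
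$$\epsilon\chi(\tau)(h,\psi)=(G_1+G_2,\nabla\psi)+(g_1+g_2,\varpi)-(F,\psi).$$

We have $|\psi|\le Cr^{-\lambda_0}$ and $|\nabla\psi|+|\varpi|\le Cr^{-1-\lambda_0}$. Since $\lambda_0<1$, Hardy's inequality bounds the terms containing $G_2$, $g_2$ and $F$ by $C'\epsilon\delta$.

For $(G_1,g_1)$, use the first bound in (10.3) where $r<\delta$ and the second where $r>\delta$. The resulting contribution is at most
$$CR^{1/2}\big(\delta^{\beta-\lambda_0}\|r^{-\beta}(G_1,g_1)\|+\delta^{-\lambda_0}\|(G_1,g_1)\|\big)\le C\epsilon\tau^{3/2}R\,\delta^{1-\lambda_0}.$$
Dividing by $\epsilon\tau R\delta^{1-\lambda_0}$ and using (10.1), we arrive at
$$c_1/2\le C\tau^{1/2}+C'\delta^{\lambda_0}.$$
This is false if $\tau$ and then $\delta$ are small enough. ∎

## 11. The case of an isotropic solid

In this section $W=W(M)$ is smooth on $\{\det M>0\}$, frame indifferent and isotropic, with $DW(I)=0$. We assume that the shear stress
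$$\sigma(s)=\frac d{ds}W(I+s\,e_1\otimes e_2)$$
has the sign of $s$. By (2.2), the shear modulus $\mu=\sigma'(0)$ is positive. For a St. Venant–Kirchhoff material with Lamé constants $\lambda_L,\mu>0$, one has $\sigma(s)=\mu s+(\mu+\lambda_L/2)s^3$.

A solution is *classical* if $v_t\in C([0,T];L^2)$ and $v$, $\nabla v$, $q$ are continuous on the closure of each phase where they are defined, for $0\le t\le T$. We fix $x_0\in E$, use the axes of the chart at $x_0$, and put $c_0=\cot\theta(x_0)$.

**Lemma 11.1.** *Let $\theta(x_0)\le\pi/4$ and $\Theta=\chi(t)\,e_2\otimes e_1$. For any classical solution, let $c(t)$ be the cotangent of the current contact angle at $x_0$. As long as $c>0$, we have $\nabla\eta(t,x_0)=I+(c-c_0)e_1\otimes e_2$ in both phases, and*
$$\nu(c^2-1)\,\dot c=(c_0c-1)\,\sigma(c-c_0)-\chi(t).\tag{11.1}$$

*Proof.* Since $u$ vanishes on the wall, $\nabla\eta(t,x_0)=I+b\otimes e_2$ in each phase. The two vectors $b$ agree, because $u$ is continuous across $\Gamma$ and $\Gamma$ is transversal to the wall. Incompressibility of the fluid gives $b=(s,0,s')$.

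The initial normal $N=(-1,c_0,0)$ is carried to $n=aN=(-1,c_0+s,0)$, so $c=c_0+s$. Let $T(b)$ be the elastic Cauchy stress. The traction condition holds on $\Gamma$, and hence at $x_0$ by continuity. It reads
$$\nu(c\dot s,-\dot s,c\dot s')-qn=T(b)n-\chi e_2 .\tag{11.2}$$

When $s'=0$, invariance under the rotation by $\pi$ about $e_3$ gives $T_{13}=T_{23}=0$. The third component of (11.2) therefore gives $|c\dot s'|\le C|s'|$ on compact time intervals. Hence $s'=0$.

For simple shear we have $T_{12}=\sigma(s)$. Isotropy makes $T$ commute with $\nabla\eta\nabla\eta^T$, which gives Rivlin's relation $T_{11}-T_{22}=s\sigma(s)$. The scalar product of (11.2) with $(c,1,0)$ is thus
$$\nu(c^2-1)\dot s=(c^2-1-cs)\sigma(s)-\chi,$$
which is (11.1). ∎

**Theorem 11.1.** *Let $\theta(x_0)=\pi/4$, and let $\Theta=\chi(t)\,e_2\otimes e_1$ with $\chi$ flat and positive for $t>0$. Then (2.1), with $v_0=0$ and $f=0$, has no classical solution on any interval $[0,T]$.*

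*Proof.* Here $c_0=1$. The function $k=(c-1)^2(c+2)/3$ is nonnegative for small $t$, and $k(0)=0$. By (11.1), $\nu\dot k\le Ck-\chi$. This forces $k<0$ for small $t>0$, a contradiction. ∎

Theorems 4.1, 10.1 and 11.1 give a complete criterion for these materials: *all compatible data generate a regular solution if and only if $\theta<\pi/4$ everywhere on $E$.* Our last result shows that, even then, small solutions need not be global.

**Theorem 11.2.** *Let $\theta<\pi/4$ on $E$. There are $T_0,\alpha>0$ and, for small $\epsilon>0$, solutions $(v^\epsilon,q^\epsilon)\in Z^\alpha_{T_0}$ with the following properties.*

1. *All loads vanish for $t\ge T_0/2$, and $(v^\epsilon,q^\epsilon)\to0$ in $Z^\alpha_{T_0}$ as $\epsilon\to0$.*
2. *The solution $(v^\epsilon,q^\epsilon)$ has no unforced classical continuation to $[0,T_\epsilon]$, where*
$$T_\epsilon=\frac\nu\mu\log\frac1\epsilon+O(1).$$

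*Thus, taking $T_0/2$ as the initial time, there are arbitrarily small compatible data with finite lifespan for the unforced problem.*

*Proof.* Let $T_0$ be the existence time in Theorem 4.1 for flat loads whose first six time derivatives have norm at most one. Choose a smooth $\chi_0\ge0$, not identically zero, supported in $(0,T_0/2)$. Solve (2.1) from rest with $f=0$ and $\Theta=\epsilon\chi_0\,e_2\otimes e_1$.

For small $\epsilon$, the solutions exist on $[0,T_0]$ and are bounded in $Z_{T_0}^{\alpha_1}$. They are therefore precompact in $Z_{T_0}^\alpha$ for $\alpha<\alpha_1$. Every limit as $\epsilon\to0$ is an unforced solution starting from rest, and so vanishes by uniqueness. This proves the first assertion.

Since $c_0>1$, equation (11.1) is regular near $c=c_0$, and it gives $\epsilon/C\le c_0-c(T_0)\le C\epsilon$. For $t\ge T_0$, its right side is negative as long as $1\le c<c_0$. Along any classical continuation, $c$ therefore decreases, and it reaches $1$ at the time
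$$T_\epsilon=T_0+\nu\int_1^{c(T_0)}\frac{(c^2-1)\,dc}{(c_0c-1)\,|\sigma(c-c_0)|}=\frac\nu\mu\log\frac1\epsilon+O(1).$$
At that time, the left side of (11.1) would vanish, while the right side equals $(c_0-1)\sigma(1-c_0)\neq0$. ∎

**Remark 2.** If the solution survives on $[0,T_\epsilon)$, the contact angle tends to $\pi/4$ and the shear rate $\dot c$ blows up like $(T_\epsilon-t)^{-1/2}$. We do not exclude an earlier breakdown by another mechanism. Nor do Theorems 10.1 and 11.1 exclude weak solutions with unbounded gradients.
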